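\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Constant ratio submanifolds\\ parametrized by their height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \emph{Key words and phrases:} {\small\em Constant ratio property,
constant angle submanifold, height function, polar metric, warped product.}

\begin{abstract}
Manfio, Tojeiro and Van der Veken described the submanifolds of
$\Q^n_\epsilon\times\R$, of any dimension and codimension, along which the
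lengths of the normal and tangent components of $\frac{\partial}{\partial t}$
have a constant ratio. We give a short proof of their theorem, including its
global part. If a submanifold is parametrized by its height $t$ in a suitable
way, then its projection to the first factor induces the form $r^2dt^2+g_t$,
where $r$ is the ratio, whether or not $r$ is constant. The theorem is read
off from this formula. The proof uses only the flow of one vector field and the
Pythagorean theorem, and it is valid with any Riemannian manifold in place of
the space form $\Q^n_\epsilon$.
\end{abstract}

\section{Introduction}

Let $P$ be a Riemannian manifold and let $\Z=\frac{\partial}{\partial t}$ be the
unit vertical field of $P\times\R$. Which isometric immersions
$f\colon M^m\to P\times\R$ make a constant angle with $\Z$? Such immersions are
said to have the \emph{constant ratio property}. For curves in $\R^2\times\R$
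they are the classical helices.

Surfaces with this property in $\Sf^2\times\R$ and $\Hy^2\times\R$ were
classified in \cite{dfvv} and \cite{dm}, hypersurfaces of $\Sf^n\times\R$ and
$\Hy^n\times\R$ in \cite{to}, and hypersurfaces of warped products in
\cite{gpr}. Euclidean submanifolds of any codimension were treated locally by
Di Scala and Ruiz-Hern\'andez \cite{dr1,dr2}. Manfio, Tojeiro and Van der Veken
\cite[Theorem 5]{mtv} answered the question in every dimension and codimension
when $P$ is a simply connected space form $\Q^n_\epsilon$,
$\epsilon\in\{-1,0,1\}$. Apart from two trivial families, the solutions are
locally the maps $(s,x)\mapsto(\phi(s,x),As)$, where $A\neq0$ and $\phi$ induces
a polar metric $ds^2+g_s$.

The proof in \cite{mtv} differentiates the hypothesis to show that the gradient
lines of the height function are geodesics. It then splits $M$ by a de Rham-type
theorem of Tojeiro \cite{to2}, which rests on a decomposition criterion for nets
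\cite{rs} and on the first variation of an induced metric. Finally, it uses the
Hessian of the height to see that the height is linear in $s$. The other
approach we know is the projection method of \cite{dr1,dr2,gpr}. There one sets
the cylinders aside, writes the submanifold locally as a graph over its
projection, proves that the graphing function solves an eikonal equation, and
identifies the local solutions of that equation with distance functions.

In this note we reverse the order of the argument: the coordinates are chosen
first, and the hypothesis is used last. For every immersion whose height has no
critical points, Lemma \ref{le:height} gives coordinates in which the ratio is
itself a coefficient of the form induced by the projection to $P$. If the ratio
is a positive constant, a linear change of one variable gives the theorem. If it
is zero, the same formula gives the cylinders. The hypothesis is never
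differentiated, so no connection, geodesic, distance function or decomposition
theorem is needed. One construction yields both the local and the global
statement, and it applies to warped products as well.

The coordinates themselves are classical. They come from the normalized gradient
flow of Morse theory \cite[Theorem 3.1]{mi}. The form that the metric takes
along this flow was studied on complete manifolds by Fischer \cite{fi} (see also
Sakai \cite{sa} for gradients of constant length), and it is familiar in general
relativity as a slicing with zero shift. The comparison of the metric of a
submanifold with that of its projection is taken from the projection method.
Our contribution is only the observation that these two devices, applied before
any assumption on the angle, give the whole theorem of \cite{mtv}. None of the
results just mentioned is used below.

\section{A basic lemma}

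Manifolds are smooth, second countable and without boundary, and $M^m$,
$m\geq2$, is connected. We use two standard facts \cite[Corollary 5.14 and
Theorem 9.12]{lee}. The level sets of a function without critical points are
embedded hypersurfaces. A smooth vector field on $M$ has a smooth maximal flow
$(u,p)\mapsto\theta_u(p)$, defined on an open neighborhood of $\{0\}\times M$ in
$\R\times M$, and $\theta_{-u}(\theta_u(p))=p$ whenever $\theta_u(p)$ is
defined. An \emph{orbit} is the image of a maximal integral curve.

Let $(P,g_P)$ be a Riemannian manifold and let
$f=(\phi,h)\colon(M^m,g)\to P\times\R$ be an isometric immersion. We call $h$
its \emph{height}. Along $f$, write $\Z=f_*\Z^T_f+\Z^\perp_f$ with $\Z^\perp_f$
normal. Since the ambient metric is $g_P+dt^2$, we have
$dh(Y)=\langle f_*Y,\Z\rangle=g(Y,\Z^T_f)$ for every tangent vector $Y$, and
\begin{equation}\label{eq:basic}
g=\phi^*g_P+dh^2,\qquad \Z^T_f=\grad h,\qquad
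\|\Z^T_f\|^2+\|\Z^\perp_f\|^2=1.
\end{equation}

\begin{definition}[\cite{mtv}]
Where $\Z^T_f\neq0$, the \emph{ratio} of $f$ is the function
$r=\|\Z^\perp_f\|/\|\Z^T_f\|$. The immersion has the \emph{constant ratio
property} with respect to $\Z$ if $\Z^T_f\equiv0$, or if $\Z^T_f$ has no zeros
and $r$ is constant.
\end{definition}

The ratio is not assumed to be constant in the next lemma.

\begin{lemma}\label{le:height}
Suppose that $\Z^T_f$ has no zeros. Then each point of $M$ has an open
neighborhood $U$ that can be identified with a product $I\times N^{m-1}$, where
$I$ is an open interval, in such a way that
\begin{equation}\label{eq:key}
f(t,x)=(\phi(t,x),t)\qquad\mbox{and}\qquad \phi^*g_P=r^2dt^2+g_t .
\end{equation}
Here $g_t$ is the Riemannian metric induced by $g$ on $\{t\}\times N$. If $h$
maps every orbit of $\Z^T_f$ onto $h(M)$, one can take $U=M$ and $I=h(M)$.
\end{lemma}

\begin{proof}
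The field $X=\grad h/\|\grad h\|^2$ is orthogonal to the level sets of $h$, and
by \eqref{eq:basic} it satisfies
\[
dh(X)=1,\qquad \|X\|^2=\|\Z^T_f\|^{-2}=1+r^2 .
\]
In particular, its flow obeys $h(\theta_u(p))=h(p)+u$. Given $p_0\in M$, let
$t_0=h(p_0)$ and consider the smooth maps
\[
\psi(t,x)=\theta_{t-t_0}(x),\qquad
\chi(p)=\big(h(p),\,\theta_{t_0-h(p)}(p)\big).
\]
They are defined on open subsets of $\R\times h^{-1}(t_0)$ and of $M$,
respectively, and are inverse to each other. Choose a product neighborhood
$I\times N$ of $(t_0,p_0)$ in the domain of $\psi$, and identify it with
$U=\psi(I\times N)$. Under the last hypothesis of the lemma, $\theta_u(p)$ is
defined whenever $h(p)+u\in h(M)$, because $X$ and $\Z^T_f$ have the same
orbits. We may then choose $I\times N=h(M)\times h^{-1}(t_0)$, and $U=M$.

On $I\times N$ we have $h=t$, and the $t$-curves have velocity $X$. They are
thus orthogonal to the slices $\{t\}\times N$ and have squared speed $1+r^2$.
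Hence $g=(1+r^2)dt^2+g_t$, and subtracting $dh^2=dt^2$ gives \eqref{eq:key}.
\end{proof}

\section{The constant ratio property with respect to
$\frac{\partial}{\partial t}$}

There are two trivial families of examples. A submanifold of a \emph{horizontal
slice} $P\times\{t_0\}$ has $\Z^T_f\equiv0$. The \emph{vertical cylinder}
$\phi_0\times\mathrm{id}\colon L^{m-1}\times\R\to P\times\R$ over an immersion
$\phi_0$ of a manifold $L$, not necessarily connected, has $\Z^\perp_f\equiv0$.
An \emph{open part} of this cylinder is the image of an open subset of
$L\times\R$.

The remaining examples come from \emph{polar metrics}. These are the metrics
$ds^2+g_s$ on a product $J\times N^{m-1}$, where $J$ is an open interval and
$(g_s)_{s\in J}$ is a smooth family of Riemannian metrics on $N$. For
$P=\Q^n_\epsilon$, the following is Theorem 5 of \cite{mtv}.

\begin{theorem}\label{thm:main}
Let $P$ be a Riemannian manifold, let $\phi\colon J\times N^{m-1}\to P$ be an
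immersion that induces a polar metric, and let $A\neq0$. Then
\begin{equation}\label{eq:model}
f(s,x)=(\phi(s,x),As)
\end{equation}
is an immersion into $P\times\R$ with the constant ratio property with respect
to $\Z$.

Conversely, let $f\colon M^m\to P\times\R$ be an isometric immersion with this
property. Then $f(M)$ lies in a horizontal slice, or $f(M)$ is an open part of a
vertical cylinder, or $f$ has the form \eqref{eq:model} near each point. In the
last case, if the integral curves of $\Z^T_f$ are defined on $\R$, then $f$ has
the form \eqref{eq:model} on all of $M$, with $J=\R$.
\end{theorem}

\begin{proof}
The map \eqref{eq:model} induces the positive definite form $(1+A^2)ds^2+g_s$,
so it is an immersion. In this metric the height $h=As$ has
$\|\grad h\|^2=A^2/(1+A^2)$, and \eqref{eq:basic} gives $r=1/|A|$.

For the converse, if $\Z^T_f\equiv0$ then $h$ is constant and $f(M)$ lies in a
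slice. Otherwise \eqref{eq:key} holds near each point, with $r$ constant.

If $r>0$, put $s=rt$ and $A=1/r$. Then \eqref{eq:key} says that $h=As$ and
$\phi^*g_P=ds^2+g_{As}$. So $\phi$ is an immersion that induces a polar metric,
and $f$ has the form \eqref{eq:model}. Along an integral curve of $\Z^T_f$, the
height grows at the constant rate $\|\Z^T_f\|^2>0$. If these curves are defined
on $\R$, each of them therefore attains every real height, and Lemma
\ref{le:height} applies with $U=M$ and $I=\R$. Then $J=\R$ as well.

If $r=0$, then \eqref{eq:key} gives $\|\partial\phi/\partial t\|^2=0$. So
$\phi(t,x)=\phi_0(x)$, and $\phi_0$ is an immersion because it induces $g_t$.
Thus $f(U)=\phi_0(N)\times I$. Cover $M$ by countably many such sets $U$, and let
$L$ be the disjoint union of the corresponding manifolds $N$. Then $f(M)$ is an
open part of the vertical cylinder over $L$.
\end{proof}

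\begin{remark}
The proof also decides exactly when an immersion of constant ratio $r>0$ has the
form \eqref{eq:model} globally, for some interval $J$. This happens if and only
if $h$ maps every orbit of $\Z^T_f$ onto $h(M)$. The condition is sufficient by
Lemma \ref{le:height}. It is necessary because \eqref{eq:model} has
$\Z^T_f=\frac{A}{1+A^2}\frac{\partial}{\partial s}$, whose orbits are the curves
$J\times\{x\}$.
\end{remark}

\subsection{The case of warped products}

Let $I_0\times_\rho P$ be the product of an open interval $I_0$ and $P$ with the
metric $dt^2+\rho(t)^2g_P$, where $\rho$ is smooth and positive, and again let
$\Z=\frac{\partial}{\partial t}$. The constant ratio property, slices and
cylinders are defined as before. Let $G$ be a primitive of $1/\rho$ and let
$F=G^{-1}$, so that $F'=\rho\circ F$. For $P=\Q^n_\epsilon$, the next result is
Theorem 8 of \cite{mtv}, where it is obtained by a conformal change of the
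ambient metric.

\begin{corollary}\label{cor:warped}
Let $\phi\colon J\times N^{m-1}\to P$ be an immersion that induces a polar
metric, and let $A\neq0$ satisfy $AJ\subset G(I_0)$. Then
\begin{equation}\label{eq:warped}
f(s,x)=(F(As),\phi(s,x))
\end{equation}
is an immersion into $I_0\times_\rho P$ with the constant ratio property with
respect to $\Z$.

Conversely, let $f\colon M^m\to I_0\times_\rho P$ be an isometric immersion with
this property, whose image neither lies in a slice nor is an open part of a
vertical cylinder. Then $f$ has the form \eqref{eq:warped} near each point, and
on all of $M$ if the integral curves of $\Z^T_f$ are defined on $\R$.
\end{corollary}

\begin{proof}
For $f=(h,\phi)$, the only change in \eqref{eq:basic} is that
$g=dh^2+\rho(h)^2\phi^*g_P$. The map \eqref{eq:warped} has $dh=A\rho(h)\,ds$. It
therefore induces the metric $\rho(h)^2\big((1+A^2)ds^2+g_s\big)$, and again
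$\|\grad h\|^2=A^2/(1+A^2)$.

For the converse, only the final subtraction in the proof of Lemma
\ref{le:height} is affected. It now gives
\[
\phi^*g_P=\rho(t)^{-2}\big(r^2dt^2+g_t\big).
\]
If $r$ is a positive constant, this metric is polar in the variable $s=rG(t)$,
and $h=F(As)$ with $A=1/r$. Slices and cylinders arise as in the proof of
Theorem \ref{thm:main}, and the argument given there for $U=M$ is unchanged.
\end{proof}

For example, $\R^n\setminus\{0\}$ is the warped product
$(0,\infty)\times_\rho\Sf^{n-1}$ with $\rho(t)=t$, and one may take $F=\exp$.
Then \eqref{eq:warped} becomes $f(s,x)=e^{As}\phi(s,x)$, the formula of
\cite[Theorem 11]{mtv} for the constant ratio property with respect to the
radial vector field.

\begin{thebibliography}{99}

\bibitem{dfvv} F. Dillen, J. Fastenakels, J. Van der Veken and L. Vrancken,
\emph{Constant angle surfaces in $\Sf^2\times\R$}, Monatsh. Math. 152 (2007),
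89--96.

\bibitem{dm} F. Dillen and M. I. Munteanu, \emph{Constant angle surfaces in
$\Hy^2\times\R$}, Bull. Braz. Math. Soc. 40 (2009), 85--97.

\bibitem{dr1} A. J. Di Scala and G. Ruiz-Hern\'andez, \emph{Helix submanifolds
of Euclidean spaces}, Monatsh. Math. 157 (2009), 205--215.

\bibitem{dr2} A. J. Di Scala and G. Ruiz-Hern\'andez, \emph{Higher codimensional
Euclidean helix submanifolds}, Kodai Math. J. 33 (2010), 192--210.

\bibitem{fi} A. E. Fischer, \emph{Riemannian submersions and the regular
interval theorem of Morse theory}, Ann. Global Anal. Geom. 14 (1996), 263--300.

\bibitem{gpr} E. Garnica, O. Palmas and G. Ruiz-Hern\'andez,
\emph{Classification of constant angle hypersurfaces in warped products via
eikonal functions}, arXiv:1104.0050.

\bibitem{lee} J. M. Lee, \emph{Introduction to Smooth Manifolds}, 2nd ed.,
Graduate Texts in Mathematics 218, Springer, 2013.

\bibitem{mtv} F. Manfio, R. Tojeiro and J. Van der Veken, \emph{Geometry of
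submanifolds with respect to ambient vector fields}, Ann. Mat. Pura Appl. 199
(2020), 2197--2225. Theorem numbers refer to the preprint arXiv:1909.02892.

\bibitem{mi} J. Milnor, \emph{Morse Theory}, Annals of Mathematics Studies 51,
Princeton University Press, 1963.

\bibitem{rs} H. Reckziegel and M. Schaaf, \emph{De Rham decomposition of netted
manifolds}, Results Math. 35 (1999), 175--191.

\bibitem{sa} T. Sakai, \emph{On Riemannian manifolds admitting a function whose
gradient is of constant norm}, Kodai Math. J. 19 (1996), 39--51.

\bibitem{to} R. Tojeiro, \emph{On a class of hypersurfaces in $\Sf^n\times\R$
and $\Hy^n\times\R$}, Bull. Braz. Math. Soc. 41 (2010), 199--209.

\bibitem{to2} R. Tojeiro, \emph{A decomposition theorem for immersions of
product manifolds}, Proc. Edinb. Math. Soc. 59 (2016), 247--269;
arXiv:1306.3278.

\end{thebibliography}

\end{document}
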